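\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\ind}{\mathbf{1}}
\newcommand{\map}{\mathfrak{m}}
\newcommand{\per}{\operatorname{per}}
\newcommand{\bl}{{\boldsymbol\ell}}
\newcommand{\bL}{{\mathbf L}}
\newcommand{\ba}{{\mathbf a}}
\newcommand{\dodd}{d_{\mathrm o}}
\newcommand{\deven}{d_{\mathrm e}}

\begin{document}

\title{\bf On quasi-polynomials counting essentially irreducible maps\\ with arbitrary face degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We count essentially $d$-irreducible genus-$g$ maps with $n$ labeled faces of prescribed degrees and no vertices of degree one, for every $d\geq 0$ and face degrees of either parity. The count is an explicit sum over trees of Norbury's lattice counts, and therefore a quasi-polynomial of period two in $d$ and the face degrees. This extends a theorem of Budd, in which $d$ and all degrees are even. The formula remains valid when one face has degree less than $d$ and the others exceed $d$, while beyond this range it takes negative values. The quasi-polynomials satisfy string and dilaton equations, and they are determined in every genus by a topological recursion that distinguishes two kinds of faces. For $d\geq2$ we show that no recursion of Eynard--Orantin shape holds with only one kind.
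\end{abstract}

\section{Introduction}

Maps without short cycles have been counted since the work of Tutte on triangulations \cite{Tutte} and of Mullin \& Schellenberg on quadrangulations \cite{MS}. In the planar case, constraints of arbitrary length are now well understood. Bernardi \& Fusy \cite{BF} encoded maps of prescribed girth by trees. Bouttier \& Guitter \cite{BG} computed the generating functions of \emph{$d$-irreducible} maps, in which every cycle of length at most $d$ has to bound a face of degree $d$. In another direction, Norbury \cite{Nor10,Nor13} found that in any genus the number of maps with prescribed face degrees and no vertices of degree one is a quasi-polynomial in the degrees. See \cite{BGM1,BGM2} for explicit planar formulas and for extensions.

Budd \cite{Budd} brought these two subjects together. He proved that if $d$ and all face degrees are even, then the number of such maps whose universal cover is $d$-irreducible is a polynomial in $d$ and the degrees, and that it obeys string and dilaton equations. Bouttier, Guitter \& Manet \cite{BGMa} later derived the planar polynomials bijectively, again for even $d$ and even degrees. We know of no polynomiality result for irreducible maps without these parity assumptions. In \cite[Section 1.2]{Budd} it is asked whether odd degrees can be included, whether there is a topological recursion, and whether the enumeration extends to faces of degree less than $d$.

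Here we answer these three questions. The starting point is that the substitution of Bouttier \& Guitter becomes very simple when it is carried out directly on maps without vertices of degree one. The substituted weights then solve a fixed-point equation whose solution is a sum over trees, and parity plays no role in it. In particular we do not need the expansion of the higher-genus partition functions in moments on which \cite{Budd} relies.

\subsection{Main results}

A \emph{genus-$g$ map} is a connected multigraph, with at least one edge, that is cellularly embedded in a closed oriented surface $S$ of genus $g$. Maps are considered up to orientation-preserving homeomorphisms. A map is \emph{tight} if it has no vertex of degree one. For a set $\mathcal M$ of maps with labeled faces we write $\|\mathcal M\|=\sum_{\map\in\mathcal M}1/|\operatorname{Aut}(\map)|$, where automorphisms preserve the labels. The pair $(g,n)$ is \emph{stable} if $n\geq1$ and $2g-2+n>0$. For stable $(g,n)$, Norbury's \emph{lattice count} $N_{g,n}(\bl)$ is the weighted number of tight genus-$g$ maps with $n$ labeled faces of degrees $\bl=(\ell_1,\ldots,\ell_n)$. Unlike in \cite{Budd}, the $\ell_i$ are degrees and not half-degrees.

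We regard vertices, edges and faces as open cells. A \emph{patch} is a union of cells that is open in $S$ and homeomorphic to an open disk. Its \emph{perimeter} is the degree of the face that results from erasing everything inside it. We call a tight map \emph{essentially $d$-irreducible} if
\begin{itemize}
\item $g\geq1$ and every patch of perimeter at most $d$ is a face, or
\item $g=0$ and every simple cycle of length at most $d$ bounds a face.
\end{itemize}
When all face degrees are at least $d$, this is the notion used in \cite{Budd}, namely $d$-irreducibility of the universal cover (Lemma \ref{lem:compare}). It also makes sense when smaller faces are present. Let $\mathcal T^{(d)}_{g,n}(\bl)$ be the set of tight essentially $d$-irreducible genus-$g$ maps with $n$ labeled faces of degrees $\bl$.

Consider trees $\mathfrak t$ with $n$ labeled legs attached to their vertices and a genus $g_v$ assigned to each vertex $v$. We require that one vertex has genus $g$, that all others have genus $0$, and that $(g_v,n_v)$ is stable, where $n_v$ is the number of edges and legs at $v$. There are finitely many such trees. We set
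\begin{equation}\label{eq:trees}
N^{(d)}_{g,n}(\bl)=\sum_{\mathfrak t}\ \sum_{k:\mathcal E(\mathfrak t)\to\{1,\ldots,d\}}\ \prod_{e\in\mathcal E(\mathfrak t)}(-k_e)\prod_{v\in\mathcal V(\mathfrak t)}N_{g_v,n_v}(\bl_v,\mathbf k_v),
\end{equation}
where $\bl_v$ and $\mathbf k_v$ list the values on the legs and edges at $v$. Let $\dodd$ be the odd and $\deven$ the even element of $\{d,d+1\}$.

\begin{theorem}\label{thm:main}
Let $d\geq0$ and let $(g,n)$ be stable.
\begin{enumerate}
\item[(i)] The function $N^{(d)}_{g,n}$ is symmetric and vanishes if $\sum_i\ell_i$ is odd. For each choice of the parities of $\ell_1,\ldots,\ell_n$ with even sum, it is a polynomial of degree $3g-3+n$ in $\ell_1^2,\ldots,\ell_n^2,\dodd^2,\deven^2$ whose coefficients do not depend on $d$. Its terms of that degree in $\ell_1^2,\ldots,\ell_n^2$ alone are those of $N_{g,n}$.
\item[(ii)] Let $\ell_1,\ldots,\ell_n\geq1$. If all $\ell_i$ are at least $d$, or if all but one are greater than $d$, then
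\begin{equation}\label{eq:main}
\|\mathcal T^{(d)}_{g,n}(\bl)\|=N^{(d)}_{g,n}(\bl)+\ind_{\{g=0,\ n\geq4,\ d\text{ even},\ \ell_1=\cdots=\ell_n=d\}}\,\frac{(n-1)!}{2}(-1)^n .
\end{equation}
\end{enumerate}
\end{theorem}

\begin{table}[t]
\centering
\begin{tabular}{cccl}
\toprule
$g$&$n$&number of odd $\ell_i$&$N^{(d)}_{g,n}(\bl)$\\ \midrule
$0$&$3$&$0,2$&$1$\\[2pt]
&$4$&$0,4$&$\frac14(s-3\dodd^2-1)$\\[2pt]
&$4$&$2$&$\frac14(s-\dodd^2-2\deven^2-1)$\\ \midrule
$1$&$1$&$0$&$\frac1{48}(s-4)$\\[2pt]
&$2$&$0$&$\frac1{384}\big((s-4)(s-8)-(\dodd^2-1)(\dodd^2-9)\big)$\\[2pt]
&$2$&$2$&$\frac1{384}\big((s-2)(s-10)-(\dodd^2-1)(\dodd^2-9)\big)$\\
\bottomrule
\end{tabular}
\caption{The first quasi-polynomials, with $s=\ell_1^2+\cdots+\ell_n^2$. For instance, $N^{(3)}_{0,4}(3,3,3,3)=2$ counts the two labelings of the tetrahedron.}\label{tab}
\end{table}

Examples are given in Table \ref{tab}. The case of even $d$ and even $\ell_i\geq d$ recovers \cite[Theorem 1]{Budd}. The correction term in \eqref{eq:main} is Budd's, and we quote it from there.

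The hypotheses are sharp in the following sense. The degrees excluded in (ii) are those in which one face has degree less than $d$ and another has degree at most $d$. For even $d\geq6$ the table gives
\[
N^{(d)}_{1,2}(2,d)=-\tfrac{1}{96}d(d^2-4)<0,\qquad N^{(d)}_{0,4}(2,2,d+2,d+2)=\tfrac14(12+2d-d^2)<0 .
\]
So, whatever notion of irreducibility is chosen, a small face cannot in general be accompanied by a face of degree $d$ or by a second small face. Nor can the constraint be extended to non-contractible cycles. A tight toroidal map with a single face of degree $\ell$ is a subdivided theta graph or figure eight, and has a cycle of length at most $\ell/3$. The number of such maps of girth greater than $d$ thus vanishes for $d\leq\ell\leq3d$ but not identically, and is not a quasi-polynomial in $(\ell,d)$.

In the next result a degree equal to $0$ refers to the polynomial for even values of that variable.

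\begin{theorem}\label{thm:string}
Let $d\geq0$, let $(g,n)$ be stable and let $\ell_1,\ldots,\ell_n\geq\max(d,1)$. For $a\in\{1,2\}$ with $a+\sum_i\ell_i$ even we have the string equations
\begin{equation}\label{eq:string}
N^{(d)}_{g,n+1}(\bl,a)=\sum_{j=1}^n\sum_{k=d+1}^{\ell_j}k\,N^{(d)}_{g,n}(\bl)\big|_{\ell_j=k}-\frac12\sum_{j=1}^n\ell_j\,N^{(d)}_{g,n}(\bl).
\end{equation}
We also have the dilaton equation
\begin{equation}\label{eq:dilaton}
N^{(d)}_{g,n+1}(\bl,2)-N^{(d)}_{g,n+1}(\bl,0)=(2g-2+n)\,N^{(d)}_{g,n}(\bl).
\end{equation}
For $g\leq1$ and fixed $d$, these equations and the initial values $N_{0,3}$ and $N_{1,1}$ determine the family among symmetric functions that vanish for odd $\sum_i\ell_i$ and otherwise are, on each parity class, polynomials in the $\ell_i^2$ of degree $3g-3+n$ whose top-degree terms do not depend on the class.
\end{theorem}

By Theorem \ref{thm:main}, the left-hand side of \eqref{eq:string} counts maps whenever all $\ell_i>d$, however large $d$ is.

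To reach every genus we allow a second kind of face, called a \emph{hole}, that patches are forbidden to contain. For $\bL=(L_1,\ldots,L_m)$, let $N^{(d)}_g(\bL\,|\,\bl)$ be the sum \eqref{eq:trees} with $m+n$ legs, restricted to the trees in which a single vertex, the \emph{root}, has genus $g$ and carries all the legs $L_1,\ldots,L_m$. It is zero if $(g,m+n)$ is unstable. Proposition \ref{prop:subst} shows that it counts irreducible maps with $m$ holes. Write $[y]=y$ if $y$ is a positive even integer and $[y]=0$ otherwise, and let
\begin{gather*}
A(L,p,q)=N_{0,3}(L,p,q)=\ind_{\{L+p+q\text{ even}\}},\qquad C(L,p,q)=\frac{[L-p-q]}{L},\\
B(L,p,q)=\frac{[L+p-q]+[L-p-q]-[p-L-q]}{2L}.
\end{gather*}

\begin{theorem}\label{thm:recursion}
Let $d\geq0$ and abbreviate $N_g=N^{(d)}_g$. If $2g-2+|\bL|+|\bl|>0$, where $|\cdot|$ denotes the number of entries, then for all positive arguments
\begin{align}
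N_g(L,\bL\,|\,\bl)={}&\sum_{\lambda\in\bL\sqcup\bl}\sum_{p\geq1}p\,\big(B(L,\lambda,p)-\epsilon_pA(L,\lambda,p)\big)\,N_g(p,\bL\setminus\lambda\,|\,\bl\setminus\lambda)\nonumber\\
&+\frac12\sum_{p,q\geq1}pq\,C(L,p,q)\,N_{g-1}(p,q,\bL\,|\,\bl)\label{eq:recursion}\\
&+\frac12\sum_{\substack{g'+g''=g\\ \bL'\sqcup\bL''=\bL,\ \bl'\sqcup\bl''=\bl}}\ \sum_{p,q\geq1}pq\,C^*(L,p,q)\,N_{g'}(p,\bL'\,|\,\bl')\,N_{g''}(q,\bL''\,|\,\bl''),\nonumber
\end{align}
where
\[
C^*(L,p,q)=C(L,p,q)-\epsilon_pB(L,p,q)-\epsilon_qB(L,q,p)+\epsilon_p\epsilon_qA(L,p,q).
\]
Here $\epsilon_p=1$ if $p\leq d$ and the factor containing $p$ has genus $0$ and no other hole, and $\epsilon_p=0$ otherwise, and likewise for $q$. Moreover $N^{(d)}_{0,n+1}(L,\bl)=N_0(L\,|\,\bl)$, and for $g\geq1$
\begin{equation}\label{eq:link}
N^{(d)}_{g,n+1}(L,\bl)=N_g(L\,|\,\bl)-\sum_{\bl'\sqcup\bl''=\bl}\ \sum_{k=1}^dk\,N_0(k\,|\,L,\bl')\,N_g(k\,|\,\bl'').
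\end{equation}
These relations determine all $N^{(d)}_{g,n}$ from $N_{0,3}$ and $N_{1,1}$.
\end{theorem}

For $d=0$ this is Norbury's recursion. The modified kernels have the form of the twisting of Andersen, Borot \& Orantin \cite{ABO}, whose lattice version appears in \cite{ABCGLW}. Twisting there produces a sum over all stable graphs. Here it is applied only to curves that bound a disk.

In genus $0$ the recursion closes on the $N^{(d)}_{0,n}$ themselves. In higher genus the holes cannot be avoided. Let $V$ be the space of functions on the positive integers whose restrictions to the even and to the odd integers are even polynomials.

\begin{theorem}\label{thm:nogo}
Let $d\geq2$. There are no linear forms $\mathsf B_{L,\lambda}$ on $V$ and $\mathsf C_L$ on $V\otimes V$ such that
\begin{equation}\label{eq:airy}
\begin{split}
N^{(d)}_{g,n+1}(L,\bl)={}&\sum_{j=1}^n\mathsf B_{L,\ell_j}\big[N^{(d)}_{g,n}(\cdot,\bl\setminus\ell_j)\big]\\
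&+\frac12\mathsf C_L\Big[N^{(d)}_{g-1,n+2}(\cdot,\cdot,\bl)+\sum_{\substack{g'+g''=g\\ \bl'\sqcup\bl''=\bl}}N^{(d)}_{g',|\bl'|+1}(\cdot,\bl')\otimes N^{(d)}_{g'',|\bl''|+1}(\cdot,\bl'')\Big]
\end{split}
\end{equation}
for all stable $(g,n)$ with $g\leq2$ and all even $L,\ell_1,\ldots,\ell_n>d$. Unstable terms are read as zero.
\end{theorem}

Once expanded in a basis, the Eynard--Orantin recursion \cite{EO} of any spectral curve with simple ramification points has the shape \eqref{eq:airy}, see \cite{ABCD}. So no such curve has invariants that become the $N^{(d)}_{g,n}$, or Budd's polynomials, under an injective linear transformation applied in each variable.

\subsection{Questions}

\begin{enumerate}
\item \textbf{Is there a cancellation-free formula?} The sum \eqref{eq:trees} has signs. We do not address the request in \cite{Budd} for bijections in higher genus, and we prove Theorem \ref{thm:string} algebraically.
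\item \textbf{What happens with the ordinary girth when the faces are large?} The toroidal example above leaves open the possibility of a quasi-polynomial formula when all $\ell_i$ exceed a sufficiently large multiple of $d$.
\end{enumerate}

\subsection{Outline}

Section \ref{sec:patches} describes how patches of small perimeter can overlap. In Section \ref{sec:genfun} we turn this into identities of generating functions and prove Theorem \ref{thm:main}. We also express the terms of top degree as intersection numbers. The string and dilaton equations are derived in Section \ref{sec:string}, and Theorems \ref{thm:recursion} and \ref{thm:nogo} in Section \ref{sec:recursion}.

\section{Patches of small perimeter}\label{sec:patches}

In this section $d\geq1$ and maps are tight. Some faces may be holes, and the other faces are called \emph{ordinary}. Patches contain no holes. A patch is \emph{short} if its perimeter is at most $d$. We call a map \emph{anchored} if it has positive genus or at least one hole. An anchored map is \emph{$d$-irreducible} if all its short patches are faces.

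\subsection{Unions and differences}

A \emph{region} is a union of cells that is open in $S$. Its perimeter is
\[
\per(U)=\sum_{\text{faces }f\subset U}\deg f-2\,\#\{\text{edges in }U\}.
\]
This is the number of edge sides that lie in a face of $U$ and belong to an edge outside $U$, so for patches it agrees with the earlier definition. The perimeter is additive over components, and
\begin{equation}\label{eq:modular}
\per(U\cup U')+\per(U\cap U')=\per(U)+\per(U').
\end{equation}
Since the dual graph is connected, a non-empty region of perimeter $0$ contains all faces and edges.

The first lemma takes the place of the overlap and encircling arguments of \cite[Section 3.1]{BG}.

\begin{lemma}\label{lem:union}
Let $P$ and $Q$ be intersecting patches of an anchored map. The components of $P\cap Q$ are patches, and if there is only one, then $P\cup Q$ is a patch. If $P$ and $Q$ are short and each component of $P\cap Q$ has perimeter at least $d$, then there is only one component and $\per(P\cup Q)\leq\per(Q)$. The same holds for bounded patches in the universal cover of a map of positive genus.
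\end{lemma}

\begin{proof}
We have $P\cup Q\neq S$. This is clear if there is a hole. A closed surface of positive genus has a non-trivial cup product, so it is not the union of two open disks. Hence $P\cup Q$ is not compact and $H_2(P\cup Q)=0$. Let $c$ be the number of components of $P\cap Q$. The Mayer--Vietoris sequence shows that $H_1(P\cap Q)=0$, so these components are disks, and that $H_1(P\cup Q)$ has rank $c-1$. If $c=1$, then $P\cup Q$ is simply connected and non-compact, hence a disk.

Under the additional hypotheses, \eqref{eq:modular} gives $0\leq\per(P\cup Q)\leq(2-c)d$. If $c\geq2$, then $c=2$ and $P\cup Q$ is the complement of a set of vertices. There is then no hole, so $g\geq1$ and $H_1(P\cup Q)$ has rank at least $2$, a contradiction. Thus $c=1$, and $\per(P\cup Q)\leq\per(Q)$ by \eqref{eq:modular}. In the universal cover the argument is the same, since non-empty bounded regions have positive perimeter.
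\end{proof}

\begin{lemma}\label{lem:difference}
Let $P$ and $Q$ be patches of an anchored map, neither of which contains the other, and let $I$ be a component of $P\cap Q$. Let $e_P$ and $e_Q$ be the numbers of edges of $\overline I\setminus I$ that lie in $P$ and in $Q$. Then the components of $P\setminus\overline I$ and $Q\setminus\overline I$ are patches, $e_P+e_Q\leq\per(I)$, and
\begin{equation}\label{eq:difference}
\per(P)=\per(I)+\per(P\setminus\overline I)-2e_P,\qquad \per(Q)=\per(I)+\per(Q\setminus\overline I)-2e_Q.
\end{equation}
\end{lemma}

\begin{proof}
The frontier $\overline I\setminus I$ has at most $\per(I)$ edges and is disjoint from $P\cap Q$, which gives the inequality. The identities follow by sorting the faces and edges of $P$ and $Q$ according to their position relative to $I$.

Since $Q$ is connected and differs from $I$, it meets the frontier of $I$, necessarily outside $P$. So $\overline I\not\subset P$. Collapsing $S\setminus P$ to a point produces a sphere, in which $P\setminus\overline I$ is the complement of the connected closed image of $\overline I$. Its components are therefore disks. The same applies to $Q$.
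\end{proof}

\begin{lemma}\label{lem:short}
Consider an anchored map.
\begin{enumerate}
\item[(a)] If all patches have perimeter at least $d$, then the maximal short patches are pairwise disjoint. If in addition $d$ is odd, then any two short patches are nested or disjoint.
\item[(b)] If there is an ordinary face $f$ that lies in every short patch, then the union of two short patches is a short patch.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The first claim is immediate from Lemma \ref{lem:union}. For the second, let $P$ and $Q$ be short, intersecting and not nested. Then $I=P\cap Q$ and $P\cup Q$ are patches, and \eqref{eq:modular} forces $\per(I)=d$. By \eqref{eq:difference} we have $2e_P=\per(P\setminus\overline I)$. If $P\setminus\overline I$ were empty, then $e_P=0$, so the disks $P$ and $I$ would differ only by vertices and hence be equal. Thus $2e_P\geq d$, and likewise $2e_Q\geq d$. As $e_P+e_Q\leq d$, we conclude that $d=2e_P$ is even.

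(b) Let $P$ and $Q$ be short and not nested, and let $I$ be the component of $P\cap Q$ containing $f$. Adding the identities \eqref{eq:difference} gives
\[
\per(P\setminus\overline I)+\per(Q\setminus\overline I)\leq\per(P)+\per(Q)\leq2d .
\]
The components of the two regions on the left are patches avoiding $f$, so each has perimeter greater than $d$. One of the regions, say $P\setminus\overline I$, is therefore empty. Then all faces of $P$ lie in $I$, so $P\cap Q=I$ and $P\cup Q$ is a patch. Its perimeter is $\per(Q)+\per(P)-\per(I)=\per(Q)-2e_P\leq d$.
\end{proof}

\subsection{Comparison with cycles}

Let $P$ be a patch in a planar map with one hole, or a bounded patch in the universal cover of a map of positive genus. Then
\begin{equation}\label{eq:enclose}
P\text{ lies inside a simple cycle all of whose edges are on the frontier of }P,
\end{equation}
where the inside is the side away from the hole or from infinity. To see this, remove the faces of $P$ from the dual graph and take the component that contains the hole, or the infinite component. The edges leaving it form a minimal cut, which is dual to a simple cycle. This cycle has length at most $\per(P)$.

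\begin{lemma}\label{lem:compare}
\begin{enumerate}
\item[(a)] A planar map with a face $h$ of degree greater than $d$ is essentially $d$-irreducible if and only if it is $d$-irreducible as an anchored map with hole $h$.
\item[(b)] A map of positive genus with all face degrees at least $d$ is essentially $d$-irreducible if and only if, in its universal cover, every simple cycle of length at most $d$ bounds a face of degree $d$.
\end{enumerate}
\end{lemma}

\begin{proof}
In both cases the condition on cycles implies the condition on patches. Indeed a short patch, lifted to the cover in case (b), lies by \eqref{eq:enclose} inside a cycle of length at most $d$. This cycle cannot bound $h$, so its inside is a face. The converse in (a) holds because the inside of a cycle is a patch.

For the converse in (b) we argue as in \cite[Lemma 3]{Budd}. Suppose the cover has a cycle of length at most $d$, and let $k\leq d$ be the least perimeter of a bounded patch in the cover. There are finitely many cycles of length at most $k$ up to deck transformations. By \eqref{eq:enclose}, patches of perimeter $k$ thus have bounded size, and each lies in a maximal one. The maximal ones are pairwise disjoint, by Lemma \ref{lem:union} with $k$ in place of $d$. The deck group permutes them. It is torsion-free and acts freely, so no non-trivial element preserves one of them. Each maximal patch therefore projects injectively onto a short patch of the map, and so is a face. Hence $k=d$, and the inside of any cycle of length at most $d$ is a face of degree $d$.
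\end{proof}

\subsection{Erasing and filling}\label{sec:fill}

A \emph{filling} of degree $k$ is a tight planar map with a distinguished hole, the \emph{outer face}, whose contour is a simple cycle of length $k$. Let $P$ be a patch of perimeter $k$ in an anchored map $\map$. Erasing the contents of $P$ gives a map $\map/P$ in which $P$ is a face, and the contents form a filling of degree $k$. Conversely, a filling can be inserted in any ordinary face of degree $k$, and this preserves tightness. We use the following facts repeatedly.
\begin{itemize}
\item The patches of $\map/P$ are the patches of $\map$ that contain $P$ or are disjoint from it, with the same perimeters.
\item The map $\map/P$ is tight if $P$ is a maximal short patch, or if no patch has smaller perimeter. Indeed, adding to $P$ a vertex of degree one of $\map/P$ and its edge would give a larger patch of perimeter $k-2$.
\item In weighted counts, filling a face of degree $k$ contributes $k$ times the weighted number of fillings. To see this, mark a corner in every labeled face, which removes all automorphisms, and glue so that the marked corners match.
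\end{itemize}
The same statements apply to several disjoint patches at once.

\begin{lemma}\label{lem:simple}
Let $h$ be a face of degree $k$ in a tight planar map. The complement of $\overline h$ has at least one component. Its components are disks whose perimeters add up to at most $k$. If there is only one, then the contour of $h$ is a simple cycle.
\end{lemma}

\begin{proof}
The frontier of $h$ is a connected planar graph, whose faces are $h$ and the components in question. Each of its edges is incident to $h$, which gives the bound on the perimeters. A vertex of degree one in this graph has its only corner in $h$, so it would have degree one in the map. Hence the graph is not a tree, and if it has two faces it is a cycle.
\end{proof}

\section{Generating functions of essentially $d$-irreducible maps}\label{sec:genfun}

\subsection{Sums over trees}

We recall from \cite[Theorem 1 and Corollary 1]{Nor10} that $N_{g,n}(\bl)$ vanishes if $\sum_i\ell_i$ is odd, and that on every other parity class it is a polynomial of degree $3g-3+n$ in the $\ell_i^2$. On each of these classes its part of top degree is
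\begin{equation}\label{eq:top}
2^{3-2g-n}\sum_{\ba}\langle\tau_{a_1}\cdots\tau_{a_n}\rangle_g\prod_{i=1}^ne_{a_i}(\ell_i),\qquad e_a(\ell)=\frac{\ell^{2a}}{2^aa!},
\end{equation}
where $\langle\tau_{a_1}\cdots\tau_{a_n}\rangle_g=\int_{\overline{\mathcal M}_{g,n}}\psi_1^{a_1}\cdots\psi_n^{a_n}$. In variables $t=(t_1,t_2,\ldots)$ define
\[
F_g(t)=\sum_{n:\ (g,n)\text{ stable}}\frac1{n!}\sum_{\bl}N_{g,n}(\bl)\,t_{\ell_1}\cdots t_{\ell_n},
\]
and write $\partial_k=\partial/\partial t_k$ and $\partial_\bL=\partial_{L_1}\cdots\partial_{L_m}$. Since $F_0$ starts in degree three, the equations
\begin{equation}\label{eq:X}
X_k=x_k-\ind_{\{k\leq d\}}\,k\,(\partial_kF_0)(X),\qquad k\geq1,
\end{equation}
have a unique solution $X=X(x)$ in formal power series without constant term. For $(g,m)\neq(0,0)$ we put
\[
W_g(\bL)=(\partial_\bL F_g)(X(x)).
\]

\begin{lemma}\label{lem:trees}
We have $W_g(\bL)=\sum_{n\geq0}\frac1{n!}\sum_\bl N^{(d)}_g(\bL\,|\,\bl)\,x_{\ell_1}\cdots x_{\ell_n}$.
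\end{lemma}

\begin{proof}
Call the right-hand side $W'_g(\bL)$, and decompose a tree at its root. Apart from the legs $\bL$, the root carries an unordered collection of legs and edges. A leg with value $k$ has weight $x_k$. An edge with value $k\leq d$, together with the branch behind it, has total weight $-kW'_0(k)$. Hence $W'_g(\bL)=(\partial_\bL F_g)(X')$ with $X'_k=x_k-\ind_{\{k\leq d\}}kW_0'(k)$. Taking $g=0$ and $\bL=(k)$ shows that $X'$ solves \eqref{eq:X}.
\end{proof}

\subsection{Substitution approach for tight maps}

For $(g,m)\neq(0,0)$, let $H^{(d)}_g(\bL;x)$ be the generating function of tight $d$-irreducible genus-$g$ maps with $m$ labeled holes of degrees $\bL$ and any number of ordinary faces of degree at least $d$. A map has weight $1/|\operatorname{Aut}|$ times $x_k$ for each ordinary face of degree $k$. For $d=0$ all tight maps are counted. A tight planar map with fewer than three faces is a cycle, so
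\begin{equation}\label{eq:H0}
H^{(0)}_g(\bL;t)=\partial_\bL\Big(F_g(t)+\ind_{\{g=0\}}\sum_{k\geq1}\frac{t_k^2}{2k}\Big).
\end{equation}
The induction in the next proof is that of \cite[Section 3]{BG}, which was extended to higher genus and even degrees in \cite{Budd}.

\begin{proposition}\label{prop:subst}
Set $x_k=0$ for $k<d$. Then $H^{(d)}_g(\bL;x)=H^{(0)}_g(\bL;X(x))$. Explicitly, $H^{(d)}_g(\bL;x)=W_g(\bL)$ except in the two cases
\[
H^{(d)}_0(L;x)=\frac{X_L}{L}+W_0(L),\qquad H^{(d)}_0(L,L';x)=\frac{\ind_{\{L=L'\}}}{L}+W_0(L,L').
\]
\end{proposition}

\begin{proof}
Let $d\geq1$. The maps in which all patches have perimeter at least $d$ are the $(d-1)$-irreducible maps without ordinary faces of degree less than $d$. Let $\widetilde H_g(\bL;y,x_{d+1},\ldots)$ be their generating function, with weight $y$ for faces of degree $d$. It is a specialization of $H^{(d-1)}_g$. Put
\begin{equation}\label{eq:G}
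G(y,x_{d+1},\ldots)=d\,\widetilde H_0(d;y,x_{d+1},\ldots)=y+\text{terms of degree at least two}.
\end{equation}
By Lemma \ref{lem:simple}, the maps counted by $G$ are fillings. We claim that
\begin{equation}\label{eq:step}
\widetilde H_g(\bL;y,x_{d+1},\ldots)=H^{(d)}_g(\bL;G(y,x_{d+1},\ldots),x_{d+1},\ldots).
\end{equation}

Take a map counted on the left. Its maximal short patches are disjoint by Lemma \ref{lem:short}(a). Erasing them gives a tight $d$-irreducible map, whose ordinary faces of degree $d$ are exactly these patches. Their contents are fillings counted by $G$.

Conversely, insert such fillings in the ordinary faces $P_1,\ldots,P_r$ of degree $d$ of a map $\map$ counted by $H^{(d)}_g$, and let $Q$ be a short patch of the result. Every patch inside some $P_i$ has perimeter at least $d$. By Lemma \ref{lem:union} we can therefore add to $Q$, one at a time, those $P_i$ that meet it, without increasing the perimeter. We end with a short patch of $\map$, which must be one of the $P_i$. Hence $\per(Q)\geq d$, and the $P_i$ are the maximal short patches. This proves \eqref{eq:step}.

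By \eqref{eq:G} the equation $x_d=G(y,x_{d+1},\ldots)$ can be solved for $y$. Induction on $d$ now gives series $X_1,\ldots,X_d$ without constant term, independent of $g$ and $\bL$, such that
\[
H^{(d)}_g(\bL;x)=H^{(0)}_g(\bL;X_1,\ldots,X_d,x_{d+1},\ldots),\qquad X_d=y.
\]
To identify them, take a planar map counted by $H^{(d)}_0(k;x)$ with $k\leq d$. The disks of Lemma \ref{lem:simple} are short patches, hence faces of degree $d$. So $k=d$ and the map is a cycle. This says that $H^{(d)}_0(k;x)=x_k/k$. By \eqref{eq:H0} we get $x_k/k=X_k/k+(\partial_kF_0)(X)$, which is \eqref{eq:X}.
\end{proof}

\subsection{One small face}

Let either $g\geq1$ and $\bL=\emptyset$, or $g=0$ and $\bL=(L)$ with $L>d$. For $1\leq k\leq d$, let $K(k)$ be the generating function of tight $d$-irreducible genus-$g$ maps with holes $\bL$, a distinguished ordinary face of degree $k$ and weight $1$, and all other ordinary faces of degree greater than $d$.

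\begin{proposition}\label{prop:small}
We have $K(k)=\partial W_g(\bL)/\partial x_k$ evaluated at $x_1=\cdots=x_d=0$.
\end{proposition}

\begin{proof}
We claim that for $1\leq\ell\leq d$ and $x_1=\cdots=x_d=0$,
\begin{equation}\label{eq:smallsystem}
H^{(d)}_g(\bL,\ell;x)=\sum_{k=1}^dk\,H^{(d)}_0(\ell,k;x)\,K(k).
\end{equation}
Take a map $\map$ counted on the left, and regard its last hole as an ordinary face $f$. The map is still anchored. The face $f$ is a short patch and lies in every short patch. By Lemma \ref{lem:short}(b) there is a largest short patch $P$, of perimeter $k$ say. Then $\map/P$ is tight and $P$ is its only short patch, so it is counted by $K(k)$. The contents of $P$, with $f$ as a second hole, are counted by $H^{(d)}_0(\ell,k;x)$.

Conversely, a map counted by $H^{(d)}_0(\ell,k;x)$ has no short patch. So the only component of the complement of its closed hole of degree $k$ is the one containing the other hole $f$. By Lemma \ref{lem:simple} the map is a filling. Insert it in the distinguished face $P$ of a map counted by $K(k)$, whose only short patch is $P$.

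Suppose the result has a short patch $Q$ avoiding $f$. Then $Q$ meets $P$, and the components of $P\cap Q$ are patches of the filling, so they have perimeter greater than $d$. By Lemma \ref{lem:union}, $P\cup Q$ is a short patch containing $P$, hence equal to $P$. So $Q$ is a short patch of the filling, a contradiction. The result is thus counted on the left of \eqref{eq:smallsystem}, and $P$ is its largest short patch. This proves the claim.

By Proposition \ref{prop:subst}, equation \eqref{eq:smallsystem} reads
\[
W_g(\bL,\ell)=\sum_{k=1}^d\big(\ind_{\{k=\ell\}}+kW_0(\ell,k)\big)K(k).
\]
By \eqref{eq:X} the factor in parentheses is $\partial x_k/\partial X_\ell$, and $\partial x_k/\partial X_\ell=0$ for $k>d$. The chain rule thus shows that the series $\partial W_g(\bL)/\partial x_k$ solve the same $d\times d$ linear system as the $K(k)$. Its matrix is the identity at $x=0$, so the solution is unique.
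\end{proof}

\subsection{Planar maps with all faces of degree $d$}

\begin{proposition}\label{prop:odd}
If $d$ is odd and $n\geq3$, then $\|\mathcal T^{(d)}_{0,n}(d,\ldots,d)\|=N^{(d)}_{0,n}(d,\ldots,d)$.
\end{proposition}

\begin{proof}
Set $x_k=0$ for $k\neq d$, and let
\[
J(x_d)=d\sum_{n\geq3}\|\mathcal T^{(d)}_{0,n}(d,\ldots,d)\|\,\frac{x_d^{n-1}}{(n-1)!}.
\]
Regard the first face of these maps as the outer face. Its contour is simple; call its inside $D$. By \eqref{eq:enclose}, a short patch is a face unless its enclosing cycle is the outer contour, in which case it equals $D$. So $J$ counts the fillings with at least two ordinary faces, all of degree $d$, whose only short patches are these faces and $D$.

Now take a filling counted by the series $G(y)$ of \eqref{eq:G}, with at least two ordinary faces. Since $d$ is odd, Lemma \ref{lem:short}(a) shows that the patches that are maximal among short patches other than $D$ are disjoint. Erasing them gives a map counted by $J$.

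Conversely, fill the ordinary faces $P_i$ of a map counted by $J$ with fillings counted by $G$. As in the proof of \eqref{eq:step}, any short patch of the result lies in a patch of the original map of no greater perimeter, so it has perimeter $d$. By Lemma \ref{lem:short}(a), a short patch containing some $P_i$ contains or avoids every $P_j$, and so equals $P_i$ or $D$. The two constructions are therefore inverse, and $G=y+J(G)$.

Substituting $y=X_d$ and $G=x_d$ gives $J(x_d)=x_d-X_d=d\,W_0(d)$ by \eqref{eq:X}. Lemma \ref{lem:trees} completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

(i) Symmetry is clear from \eqref{eq:trees}. In a non-zero term the arguments at each vertex have even sum. So $\sum_i\ell_i$ is even, and the parity of each $k_e$ is determined by the parities of the $\ell_i$. For a tree with $E$ edges, the product of the vertex weights is then a polynomial of degree $3g-3+n-E$ in the $\ell_i^2$ and $k_e^2$. In terms of Bernoulli polynomials,
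\[
\sum_{\substack{1\leq k\leq d\\k\equiv\varepsilon\ (2)}}k^{2a+1}=\frac{2^{2a+1}}{2a+2}\Big(\mathrm{Ber}_{2a+2}\big(\tfrac{w+1}2\big)-\mathrm{Ber}_{2a+2}\big(\tfrac\varepsilon2\big)\Big),
\]
where $w=\dodd$ for $\varepsilon=0$ and $w=\deven$ for $\varepsilon=1$. Since $\mathrm{Ber}_{2a+2}(1-z)=\mathrm{Ber}_{2a+2}(z)$, this is a polynomial of degree $a+1$ in $w^2$. Each edge therefore raises the total degree by one. Only the tree without edges reaches degree $3g-3+n$ in the $\ell_i^2$ alone.

(ii) The case $d=0$ is trivial. For $g\geq1$ we extract coefficients, using Lemma \ref{lem:trees}, from Proposition \ref{prop:subst} if all $\ell_i\geq d$ and from Proposition \ref{prop:small} otherwise. For $g=0$, if some face has degree greater than $d$, we make it a hole by Lemma \ref{lem:compare}(a) and argue in the same way.

There remains the planar case with all $\ell_i=d$. For odd $d$ this is Proposition \ref{prop:odd}. For $d=2b$, Budd's theorem \cite[Theorem 1]{Budd} states that for even $\ell_i\geq d$ the number $\|\mathcal T^{(d)}_{0,n}(\bl)\|$ is a polynomial $\hat N^{(b)}_{0,n}(\bl/2)$ plus the correction term in \eqref{eq:main}. This polynomial agrees with $N^{(d)}_{0,n}(\bl)$ for all even $\ell_i>d$ by what we have just shown, and hence for all even $\ell_i$.\qed

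\medskip
Vertices of degree one can be restored as in \cite{Budd}, by grafting trees in the corners of the faces of degree greater than $d$. For $\ell_i\geq\max(d,1)$, the weighted number of all maps with face degrees $\bl$ and $d$-irreducible universal cover is therefore
\[
\sum_{\mathbf p}\|\mathcal T^{(d)}_{g,n}(\mathbf p)\|\prod_{i=1}^n\Big(\ind_{\{\ell_i=p_i=d\}}+\ind_{\{\ell_i\geq p_i>d,\ \ell_i-p_i\text{ even}\}}\frac{p_i}{\ell_i}\binom{\ell_i}{(\ell_i-p_i)/2}\Big).
\]

\subsection{The terms of top degree}

Let $\delta$ be the sum of the boundary divisors of $\overline{\mathcal M}_{g,n}$ whose generic curve has two components, at least one of them rational.

\begin{proposition}
If $\sum_i\ell_i$ is even, the homogeneous part of $N^{(d)}_{g,n}$ of degree $6g-6+2n$ in $(\bl,d)$ is
\[
2^{3-2g-n}\int_{\overline{\mathcal M}_{g,n}}\exp\Big(\frac12\sum_{i=1}^n\ell_i^2\psi_i-\frac{d^2}2\,\delta\Big).
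\]
\end{proposition}

\begin{proof}
Insert \eqref{eq:top} in \eqref{eq:trees} and replace each sum over $k_e$ of fixed parity by $\frac12\int_0^d\mathrm dk_e$. The powers of two combine to $2^{3-2g-n}$, and each edge contributes
\[
-\int_0^dk\,e^{k^2(\psi+\psi')/2}\,\mathrm dk=\frac{1-e^{d^2(\psi+\psi')/2}}{\psi+\psi'},
\]
where $\psi$ and $\psi'$ are the classes at its two ends. The components $\Delta$ of $\delta$ are smooth, have normal class $-\psi-\psi'$, and meet transversally along the strata indexed by our trees. So the sum over trees is the expansion of $\prod_\Delta\big(1+(e^{-d^2\Delta/2}-1)\big)$.
\end{proof}

For $g\leq1$ one has $\kappa_1=\sum_i\psi_i-\delta$, see \cite{AC}. At $d=2\pi$ the exponent thus becomes $2\pi^2\kappa_1+\frac12\sum_i(\ell_i^2-4\pi^2)\psi_i$. By Mirzakhani's formula \cite{Mir}, the integral is then a Weil--Petersson volume with squared boundary lengths $\ell_i^2-4\pi^2$. This accounts for the coincidence in genus $0$ and $1$ that Budd proved in \cite{Budd2}.

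\section{String and dilaton equations}\label{sec:string}

For $d=0$ the equations are due to Norbury \cite[Theorems 3 and 4]{Nor13}. Fix $a\in\{1,2\}$ and put
\[
\sigma(\ell,k)=A(a,\ell,k)\big(\ind_{\{k<\ell\}}+\tfrac12\ind_{\{k=\ell\}}\big),\qquad\text{so that}\quad\sigma(k,k')+\sigma(k',k)=A(a,k,k').
\]
Norbury's string equations can then be written, for all parities, as
\begin{equation}\label{eq:string0}
N_{g,n+1}(\bl,a)=\sum_{j=1}^n\sum_{k\geq1}k\,\sigma(\ell_j,k)\,N_{g,n}(\bl)\big|_{\ell_j=k}.
\end{equation}

\subsection{Proof of Theorem \ref{thm:string}}

Every tree with $n+1$ legs arises in exactly one way from a tree $\mathfrak t$ with $n$ legs. The last leg is attached either to a vertex of $\mathfrak t$, or to a new trivalent genus-$0$ vertex that subdivides an edge or a leg of $\mathfrak t$.

Give the last leg the value $a$. When it is attached to a vertex, \eqref{eq:string0} produces one term for each leg and each edge at that vertex. We collect all terms according to the edge or leg of $\mathfrak t$ to which they belong.

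For an edge, let $\phi(k)$ and $\phi'(k')$ be the total weights of the two halves of $\mathfrak t$ when the two ends of the edge carry the values $k$ and $k'$. Since $\sigma(k,k')=0$ for $k'>k$, the two terms from its endpoints and the term from its subdivision add up to
\[
\sum_{k,k'=1}^dkk'\,\phi(k)\phi'(k')\big(-\sigma(k',k)-\sigma(k,k')+A(a,k,k')\big)=0 .
\]
The terms belonging to the legs, summed over $\mathfrak t$, give
\[
N^{(d)}_{g,n+1}(\bl,a)=\sum_{j=1}^n\sum_{k\geq1}k\big(\sigma(\ell_j,k)-\ind_{\{k\leq d\}}A(a,\ell_j,k)\big)N^{(d)}_{g,n}(\bl)\big|_{\ell_j=k}.
\]
If $a+\sum_i\ell_i$ is even, the last factor vanishes unless $A(a,\ell_j,k)=1$. For $\ell_j\geq d$ this is \eqref{eq:string}.

For the dilaton equation, subtract the contributions with last leg $2$ and with last leg $0$. The subdivisions cancel, because $A(2,k,k')=A(0,k,k')$. By Norbury's dilaton equation, attaching the leg to a vertex $v$ multiplies the weight of $\mathfrak t$ by $2g_v-2+n_v$. These numbers add up to $2g-2+n$.

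For uniqueness we follow the argument of \cite[Corollary 1]{Nor13}. Consider the difference of two solutions at the first $n$ where they differ, on a parity class with $r$ odd variables. It vanishes when an odd variable equals $1$ and when an even variable equals $0$ or $2$. So it is divisible by
\[
\prod_{\ell_i\text{ odd}}(\ell_i^2-1)\prod_{\ell_i\text{ even}}\ell_i^2(\ell_i^2-4),
\]
which has degree $2n-r$ in the squares. This exceeds $3g-3+n$ unless $g=1$ and $r=n$. In that case the difference is a constant multiple of $\prod_i(\ell_i^2-1)$. The constant is zero, because the top-degree terms are the same as on the class $r=0$.\qed

\section{Topological recursion}\label{sec:recursion}

\subsection{Proof of Theorem \ref{thm:recursion}}

For $d=0$ all $\epsilon$'s vanish and $N_g(\bL\,|\,\bl)=N_{g,m+n}(\bL,\bl)$. Equation \eqref{eq:recursion} is then Norbury's recursion \cite[Section 3]{Nor13}, also proved in \cite[Theorem 3.3]{CMS}, with the parity conditions made explicit. In terms of generating functions it reads
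\begin{align*}
\partial_LF_g={}&\frac{\ind_{\{g=0\}}}2\sum_{p,q}A(L,p,q)\,t_pt_q+\ind_{\{g=1\}}N_{1,1}(L)+\sum_{p,q}t_p\,q\,B(L,p,q)\,\partial_qF_g\\
&+\frac12\sum_{p,q}pq\,C(L,p,q)\Big(\partial_p\partial_qF_{g-1}+\sum_{g'+g''=g}\partial_pF_{g'}\,\partial_qF_{g''}\Big).
\end{align*}
Apply $\partial_\bL$ and substitute $t=X(x)$. All derivatives of the $F$'s turn into the series $W$, and each remaining explicit $t_p$ turns into $x_p-\ind_{\{p\leq d\}}pW_0(p)$. By Lemma \ref{lem:trees}, keeping only $x_p$ in these places gives \eqref{eq:recursion} without its $\epsilon$-terms. The remaining contributions are as follows.

The sum involving $B$ contributes
\[
-\sum_{p\leq d}\sum_qpq\,B(L,p,q)\,W_0(p)\,W_g(q,\bL),
\]
which accounts for the two terms $\epsilon B$ in $C^*$. The sum involving $A$ contributes only when $g=0$ and $|\bL|\leq1$. For $\bL=(\lambda)$ it gives $-\sum_{p\leq d}p\,A(L,\lambda,p)W_0(p)$. For $\bL=\emptyset$ it gives
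\[
-\sum_\lambda x_\lambda\sum_{p\leq d}p\,A(L,\lambda,p)\,W_0(p)+\frac12\sum_{p,q\leq d}pq\,A(L,p,q)\,W_0(p)W_0(q).
\]
These are the terms $\epsilon A$ in the first line of \eqref{eq:recursion} and the term $\epsilon_p\epsilon_qA$ in $C^*$. This proves \eqref{eq:recursion}.

All sums in \eqref{eq:recursion} are finite, and each factor on the right has a smaller value of $2g-2+m+n$ than the left-hand side. When this value is $1$, the only tree is a single vertex, with weight $N_{0,3}$ or $N_{1,1}$.

In genus $0$ a single hole puts no restriction on the trees, so $N^{(d)}_{0,n+1}(L,\bl)=N_0(L\,|\,\bl)$. For $g\geq1$, the leg $L$ is attached either to the root or to a branch joined to the root by an edge with some value $k$. These two cases give the two terms of \eqref{eq:link}.\qed

\subsection{Proof of Theorem \ref{thm:nogo}}

Suppose that the forms exist. We use \eqref{eq:airy} only for $n\leq8$. For even $L$ its left-hand side is then a polynomial in $L$ of bounded degree. By interpolation, the difference of its values at $2$ and at $0$ is a fixed linear combination of its values at even $L>d$. The dilaton equation therefore gives, for even $\ell_i>d$,
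\begin{equation}\label{eq:homog}
(2g-2+n)\,N^{(d)}_{g,n}=\sum_{j=1}^n\mathsf B_jN^{(d)}_{g,n}+\frac12\mathsf C[\,\cdots].
\end{equation}
Here $\mathsf C$ is a linear form applied to the bracket in \eqref{eq:airy}, and $\mathsf B_j$ is a linear map $\mathsf B$, from even polynomials to functions, acting on the $j$th variable. Norbury's recursion gives an identity of the same kind for $N_{g,n}$. From now on degrees are counted in the squares $\ell_i^2$, and $D=3g-3+n$. The $\mathsf C$-term has degree at most $D-1$.

We first show by induction that for $a\leq5$ the function $\mathsf Be_a$ is a polynomial of degree $a$ in which $e_a$ has coefficient $\beta_a=(2a+1)/3$. Take $(g,n)=(0,a+3)$. By \eqref{eq:top}, $N^{(d)}_{0,n}$ is a non-zero multiple of $\sum_je_a(\ell_j)$ plus terms of degree at most $a$ in which all exponents are less than $a$. By \eqref{eq:homog} and the induction hypothesis, $\sum_j(\mathsf Be_a)(\ell_j)$ is a polynomial of degree at most $a$, and hence so is $\mathsf Be_a$. Comparing coefficients of $e_a(\ell_1)$ gives $a+1=\beta_a+(a+2)\beta_0$, which has the stated solution.

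Next we compare in \eqref{eq:homog} the coefficients of $\prod_ie_{a_i}(\ell_i)$ with $\sum_ia_i=D-1$. For such exponents $\sum_i\beta_{a_i}=2g-2+n-\frac23$. So $\frac23$ times this coefficient of $N^{(d)}_{g,n}$ is expressed through the subleading coefficients of the $\mathsf Be_a$, two values of $\mathsf C$, and the top-degree terms \eqref{eq:top}. We subtract the corresponding relation for $N_{g,n}$. Write $\tau_\ba=\prod_i\tau_{a_i}$ and
\[
S_g(\ba)=\frac12\sum_{g'+g''=g}\ \sum_{\ba'\sqcup\ba''=\ba}\langle\tau_0\tau_{\ba'}\rangle_{g'}\langle\tau_0\tau_{\ba''}\rangle_{g''},
\]
and let $R_g(\ba)$ be the part of this sum with $g'\in\{0,g\}$. Only trees with one edge contribute to $N^{(d)}_{g,n}-N_{g,n}$ in degree $D-1$. The coefficient in question is $-2^{4-2g-n}\mu\,R_g(\ba)$, where $\mu$ is the sum of the even integers in $\{1,\ldots,d\}$. As $d\geq2$, we have $\mu>0$. After dividing by it we obtain constants $\gamma_0,\ldots,\gamma_4,c,c'$, independent of $g$ and $\ba$, such that
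\begin{equation}\label{eq:obstruction}
R_g(\ba)=\sum_{j=1}^n\gamma_{a_j}\Big\langle\tau_{a_j+1}\prod_{i\neq j}\tau_{a_i}\Big\rangle_g+c\,S_g(\ba)+c'\,\langle\tau_0^2\tau_\ba\rangle_{g-1}.
\end{equation}

We now use the standard values \cite{Witten}
\[
\langle\tau_{\ba}\rangle_0=\binom{n-3}{a_1,\ldots,a_n},\qquad\langle\tau_1\rangle_1=\langle\tau_0\tau_2\rangle_1=\langle\tau_0^2\tau_3\rangle_1=\frac1{24},\qquad\langle\tau_4\rangle_2=\frac1{1152}.
\]
For $g=0$, $n=a+4$ and $\ba=(a,0,\ldots,0)$ we have $R_0=S_0=\binom{a+3}2$. Then \eqref{eq:obstruction} reads $(1-c)\binom{a+3}2=\gamma_a+(a+3)(a+1)\gamma_0$, so that
\[
\gamma_a=\tfrac14(1-c)(a+3)(1-a).
\]
For $g=1$ and $\ba=(0)$ we get $0=\gamma_0/24+c'$, hence $c'=-(1-c)/32$. For $g=2$ and $\ba=(3)$ we get
\[
0=\frac{\gamma_3}{1152}+\frac{c'}{24}=-(1-c)\Big(\frac1{384}+\frac1{768}\Big).
\]
Thus $c=1$, and $c'$ and all $\gamma_a$ vanish. Equation \eqref{eq:obstruction} now says that $R_g=S_g$. But
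\[
S_2(2,2)-R_2(2,2)=\langle\tau_0\tau_2\rangle_1^2=\frac1{576},
\]
a contradiction.\qed

\end{document}
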